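\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large An elementary proof of Peligrad's quenched CLT\\[2pt] for stationary Markov chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textit{Keywords:} Markov chains, quenched central limit theorem, conditional independence, Lindeberg's theorem.

\smallskip

\noindent\textit{Mathematical Subject Classification} (2010): 60F05, 60J05, 60G10.

\bigskip

\textbf{Abstract}. We give a short proof of Peligrad's necessary and sufficient conditions for the central limit theorem started at a point. Once the states of a Markov chain at the multiples of an integer are fixed, the blocks between them are independent. The theorems of Birkhoff and Lindeberg then give one pair of inequalities, from which both the annealed and the quenched statements follow. No martingale theory and no operator ergodic theorem is needed. As a complement, we weaken the assumption of total ergodicity to ergodicity.

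\section{Introduction and the main result}

Let $(\xi_n)_{n\in\mathbb{Z}}$ be a stationary Markov chain with a Polish state space $S$ and marginal law $\pi$, realized as the coordinate process on $\Omega=S^{\mathbb{Z}}$ under a probability $P$. Its past and future at time $n$ are $\mathcal{F}_n=\sigma(\xi_k,k\leq n)$ and $\mathcal{F}^n=\sigma(\xi_k,k\geq n)$. Given a real function $f$ with $\int f^2d\pi<\infty$ and $\int f\,d\pi=0$, put
\begin{equation}
X_i=f(\xi_i),\qquad S_0=0,\qquad S_n=X_1+\dots+X_n. \label{defS}
\end{equation}
We write $P^0(\omega)$ for a regular version of $P(\cdot|\mathcal{F}_0)(\omega)$ and $E^0$ for the corresponding expectation. On $\mathcal{F}^0$-measurable variables $E^0$ agrees with $E(\cdot|\xi_0)$, so $P^0(\omega)$ describes the chain started at $\xi_0(\omega)$. The annealed CLT is the convergence of $S_n/\sqrt{n}$ to a normal law under $P$. The quenched CLT asks for more, namely that for almost every $\omega$
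\begin{equation}
S_n/\sqrt{n}\Rightarrow N(0,\sigma^2)\quad\text{under }P^0(\omega). \label{quenched}
\end{equation}
Here $\Rightarrow$ is convergence in distribution, and $N(0,0)$ is the unit mass at $0$.

The annealed CLT does not imply the quenched one; see Voln\'{y} and Woodroofe \cite{VW}. The usual route to (\ref{quenched}) is an almost sure approximation by a martingale, as in Derriennic and Lin \cite{DL1}, \cite{DL2} and Cuny and Merlev\`{e}de \cite{CM}. This literature is reviewed in \cite{Pelsurvey}. In \cite{Pel20}, Peligrad obtained an annealed CLT from a martingale built by centering each block of the sum at its conditional mean given the two end states. In \cite{Pel22} she used the same martingale to prove Theorem \ref{Th main} below.

The proof in \cite{Pel22} has several layers. The annealed part is imported from \cite{Pel20}. The quenched part relies on the quenched CLT for martingales, on a term by term verification of orthogonality, and on two applications of Hopf's ergodic theorem for Dunford--Schwartz operators, one of them to dispose of an incomplete block. A further lemma, based on a result of Dedecker and Merlev\`{e}de \cite{DM}, shows that a limit of $E^0(S_n^2)/n$ is shift invariant.

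Our proof needs none of these steps. We condition on the whole skeleton $(\xi_{km})_{k\in\mathbb{Z}}$ at once. The blocks become independent, so Lindeberg's theorem applies and orthogonality is automatic. The incomplete block requires no estimate, and the annealed and quenched cases are the same computation. We also obtain a lower bound for $E^0(S_n^2)/n$ before any limit theorem for $S_n$ is known, and this lets Fatou's lemma replace the invariance lemma. The centered blocks, and the idea of controlling the remainder through an orthogonal decomposition of the second moment, are Peligrad's \cite{Pel20}, \cite{Pel22}. Freezing some coordinates in order to make the others independent is a classical device, used for Gibbs fields by Dobrushin and Tirozzi \cite{DT}, for instance.

In what follows $\|\cdot\|$ is the norm of $L^2(P)$, $I(A)$ is the indicator of $A$, and a.s.\ refers to $P$. The shift $T$ is given by $\xi_n\circ T=\xi_{n+1}$. The chain is called ergodic when $T$ is ergodic, and totally ergodic when all the powers $T^m$, $m\geq1$, are ergodic. Irreducibility is never assumed.

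\begin{theorem}[Peligrad \cite{Pel22}, Theorem 1]
\label{Th main} Let the chain be totally ergodic, and suppose that the sums (\ref{defS}) satisfy
\begin{equation}
\limsup_{n\to\infty}\frac{E(S_n^2)}{n}<\infty\quad\text{and}\quad\lim_{n\to\infty}\frac{\|E(S_n|\xi_0,\xi_n)\|^2}{n}=0. \label{hyp}
\end{equation}
Then, for some $\sigma\geq0$,
\begin{equation}
E(S_n^2)/n\to\sigma^2\quad\text{and}\quad S_n/\sqrt{n}\Rightarrow N(0,\sigma^2)\text{ under }P. \label{annealed}
\end{equation}
Moreover, each of the following statements implies the other two:

\smallskip

\noindent(a) $\limsup_{n}E^0(S_n^2)/n\leq\sigma^2$ a.s.

\smallskip

\noindent(b) The sequence $E^0(S_n^2)/n$ converges a.s.

\smallskip

\noindent(c) For almost every $\omega$, (\ref{quenched}) holds and $(S_n^2/n)$ is uniformly integrable under $P^0(\omega)$.
\end{theorem}

\begin{remark}
The proof will show that, whether or not (a), (b), (c) hold, the assumptions of the theorem give
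\begin{equation}
\liminf_{n\to\infty}E^0(S_n^2)/n=\sigma^2\quad\text{a.s.} \label{liminf}
\end{equation}
In the arXiv version of \cite{Pel22}, (a) is printed with a strict inequality. This is a misprint: the proof given there uses $\leq$, and (\ref{liminf}) rules out the strict form.
\end{remark}

\section{An extension to ergodic chains}

Total ergodicity is the standing assumption of \cite{Pel22}, and it excludes periodic chains. For chains without it, Remark 3 in \cite{Pel20} gives an annealed limit which is a mixture of normal laws. Under (\ref{hyp}), ergodicity alone is enough for all the conclusions above.

\begin{theorem}
\label{Th ergodic} Theorem \ref{Th main} and relation (\ref{liminf}) remain true if the chain is only assumed to be ergodic.
\end{theorem}

This result is proved last and plays no part in the proof of Theorem \ref{Th main}.

\section{Proofs}

Besides Birkhoff's ergodic theorem and basic properties of conditional expectations and characteristic functions, we use two textbook facts.

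\smallskip

\noindent(L) \textit{Lindeberg's theorem} (\cite{Bil}, Theorem 27.2). For each $n$, let $(Z_{n,k})_k$ be finitely many independent centered variables. If $\sum_kE(Z_{n,k}^2)\to s^2<\infty$ and $\sum_kE(Z_{n,k}^2I(|Z_{n,k}|\geq\varepsilon))\to0$ for all $\varepsilon>0$, then $\sum_kZ_{n,k}\Rightarrow N(0,s^2)$. (For $s=0$ this is Chebyshev's inequality.)

\smallskip

\noindent(U) \textit{Convergence of moments} (\cite{Bil2}, Theorems 3.5 and 3.6). If $Z_n\Rightarrow Z$ and all these variables are square integrable, then $(Z_n^2)$ is uniformly integrable if and only if $E(Z_n^2)\to E(Z^2)$.

\smallskip

To treat the annealed and the quenched cases together, let $\mathcal{H}$ be either the trivial sigma field or $\sigma(\xi_0)$, and set
\[
v_n=\frac{1}{n}E(S_n^2|\mathcal{H}),\qquad\varphi_n(t)=E(e^{itS_n/\sqrt{n}}|\mathcal{H}),\qquad s_m^2=\frac{1}{m}\|S_m-E(S_m|\xi_0,\xi_m)\|^2.
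\]
The theorem rests on the next proposition, which does not require (\ref{hyp}).

\begin{proposition}
\label{Pr main} If the chain is totally ergodic, then for all $m\geq1$ and $t\neq0$, a.s.,
\begin{equation}
\liminf_n v_n\geq s_m^2,\qquad\limsup_n|\varphi_n(t)-e^{-t^2s_m^2/2}|^2\leq t^2\big(\limsup_n v_n-s_m^2\big). \label{key}
\end{equation}
\end{proposition}

\bigskip

\textbf{Proof of Proposition \ref{Pr main}}

\bigskip

Fix $m$, and consider the skeleton and the blocks
\[
\mathcal{G}=\sigma(\xi_{km},k\in\mathbb{Z}),\qquad B_k=(\xi_{km+1},\dots,\xi_{(k+1)m}).
\]
We first recall why the blocks are independent given $\mathcal{G}$. Let $Y$ be an integrable function of $\xi_0,\dots,\xi_m$, and let $U$ and $W$ be bounded and measurable for $\mathcal{F}_0$ and $\mathcal{F}^m$, respectively. The Markov property at times $m$ and $0$ gives $E(UYW)=E[E(U|\xi_0)\,Y\,E(W|\xi_m)]$, and the right side does not change when $Y$ is replaced by $E(Y|\xi_0,\xi_m)$. After a shift, this shows that every integrable function $Y$ of $B_k$ satisfies
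\begin{equation}
E(Y|\mathcal{F}_{km}\vee\mathcal{F}^{(k+1)m})=E(Y|\xi_{km},\xi_{(k+1)m})=E(Y|\mathcal{G}), \label{Markov}
\end{equation}
where the second equality holds because $\mathcal{G}$ lies between the other two sigma fields. Since $\mathcal{F}_{km}\vee\mathcal{F}^{(k+1)m}$ is generated by $\mathcal{G}$ and $(B_j)_{j\neq k}$, this is the stated independence.

Next we center the complete blocks. With $u=[n/m]$, define
\[
Y_k=S_{(k+1)m}-S_{km},\qquad D_k=Y_k-E(Y_k|\mathcal{G}),\qquad M_n=\sum\nolimits_{k=0}^{u-1}D_k.
\]
Given $\mathcal{G}$, the $D_k$ are independent and centered, and $E(D_0^2)=ms_m^2$ by (\ref{Markov}). As $T^m$ preserves $\mathcal{G}$, Birkhoff's theorem for $T^m$ yields, a.s.\ for all $c=0,1,2,\dots$,
\begin{equation}
\frac{1}{n}\sum_{k=0}^{u-1}E(D_k^2I(|D_k|\geq c)|\mathcal{G})\to\frac{1}{m}E(D_0^2I(|D_0|\geq c)). \label{Birkhoff}
\end{equation}
For $c=0$ this reads $E(M_n^2|\mathcal{G})/n\to s_m^2$. It also gives Lindeberg's condition for the array $(D_k/\sqrt{n})_{k<u}$, because $\varepsilon\sqrt{n}$ eventually exceeds any $c$ and the right side tends to $0$ as $c\to\infty$. So (L), applied under a regular conditional law given $\mathcal{G}$, shows that $E(e^{itM_n/\sqrt{n}}|\mathcal{G})\to e^{-t^2s_m^2/2}$ a.s. Since $\mathcal{H}\subset\mathcal{G}$, the conditional forms of Fatou's lemma and of bounded convergence give
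\begin{equation}
\liminf_n\frac{1}{n}E(M_n^2|\mathcal{H})\geq s_m^2,\qquad E(e^{itM_n/\sqrt{n}}|\mathcal{H})\to e^{-t^2s_m^2/2}\quad\text{a.s.} \label{limM}
\end{equation}

Finally, $S_n-M_n=E(S_{um}|\mathcal{G})+(S_n-S_{um})$ depends only on the skeleton and on $B_u$. Given $\mathcal{G}$, it is therefore independent of the centered variable $M_n$, and
\begin{equation}
E(S_n^2|\mathcal{G})=E(M_n^2|\mathcal{G})+E((S_n-M_n)^2|\mathcal{G}). \label{Pyth}
\end{equation}
We condition this identity on $\mathcal{H}$ and use $|e^{ia}-e^{ib}|\leq|a-b|$ and Jensen's inequality to get
\[
|\varphi_n(t)-E(e^{itM_n/\sqrt{n}}|\mathcal{H})|^2\leq\frac{t^2}{n}E((S_n-M_n)^2|\mathcal{H})=t^2\Big(v_n-\frac{1}{n}E(M_n^2|\mathcal{H})\Big).
\]
In particular the last bracket is nonnegative. Both inequalities in (\ref{key}) now follow from (\ref{limM}). $\square$

\bigskip

\textbf{Proof of Theorem \ref{Th main}}

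\bigskip

Let $\sigma^2=\limsup_nE(S_n^2)/n$. By (\ref{hyp}), $\sigma^2$ is finite and
\[
s_m^2=\frac{1}{m}E(S_m^2)-\frac{1}{m}\|E(S_m|\xi_0,\xi_m)\|^2=\frac{1}{m}E(S_m^2)+o(1).
\]
For trivial $\mathcal{H}$, the first inequality in (\ref{key}) gives $\liminf_nE(S_n^2)/n\geq\limsup_ms_m^2=\sigma^2$. Hence
\begin{equation}
E(S_n^2)/n\to\sigma^2\quad\text{and}\quad s_m^2\to\sigma^2. \label{var}
\end{equation}
We may now let $m\to\infty$ in (\ref{key}). For either choice of $\mathcal{H}$ and each $t\neq0$, a.s.,
\begin{equation}
\liminf_n v_n\geq\sigma^2,\qquad\limsup_n|\varphi_n(t)-e^{-t^2\sigma^2/2}|^2\leq t^2\big(\limsup_n v_n-\sigma^2\big). \label{key2}
\end{equation}
For trivial $\mathcal{H}$ the last bracket is zero, and (\ref{annealed}) follows by L\'{e}vy's continuity theorem.

Now take $\mathcal{H}=\sigma(\xi_0)$, so that $v_n=E^0(S_n^2)/n$ and $\varphi_n$ is the characteristic function of $S_n/\sqrt{n}$ under $P^0(\omega)$. The variable $\liminf_nv_n$ is at least $\sigma^2$ by (\ref{key2}), while its mean is at most $\sigma^2$ by Fatou's lemma and (\ref{var}). This proves (\ref{liminf}). Consequently (a) and (b) both say that $v_n\to\sigma^2$ a.s.

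If $v_n\to\sigma^2$ a.s., then by (\ref{key2}), outside one null set, $\varphi_n(t)\to e^{-t^2\sigma^2/2}$ for all rational $t$. The bound $|\varphi_n(t)-\varphi_n(t')|\leq|t-t'|\sqrt{v_n}$ extends this to all real $t$. Thus (\ref{quenched}) holds for almost every $\omega$, and (U) gives the uniform integrability in (c). Conversely, (c) and (U) imply $v_n\to\sigma^2$ a.s. $\square$

\bigskip

\textbf{Proof of Theorem \ref{Th ergodic}}

\bigskip

Total ergodicity entered only in (\ref{Birkhoff}). Without it, the left side of (\ref{Birkhoff}) still converges a.s. Its limit $V_{m,c}$ is $\mathcal{G}$-measurable and $T^m$-invariant, and has the right side of (\ref{Birkhoff}) as its mean. The $V_{m,c}$ decrease in $c$ and their means tend to $0$, so $V_{m,c}\to0$ a.s.\ as $c\to\infty$. Put $V_m=V_{m,0}$, so that $E(V_m)=s_m^2$. As before,
\[
E(M_n^2|\mathcal{G})/n\to V_m\quad\text{and}\quad E(e^{itM_n/\sqrt{n}}|\mathcal{G})\to e^{-t^2V_m/2}\quad\text{a.s.}
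\]
Therefore (\ref{limM}) and (\ref{key}) hold with $s_m^2$ and $e^{-t^2s_m^2/2}$ replaced by $E(V_m|\mathcal{H})$ and $E(e^{-t^2V_m/2}|\mathcal{H})$. For trivial $\mathcal{H}$ the first inequality in (\ref{key}) is unchanged, so (\ref{var}) remains valid.

We claim that $V_m\leq\sigma^2$ a.s. The event $A=\{V_m>\sigma^2\}$ belongs to $\mathcal{G}$ and is $T^m$-invariant. The function $\sum_{j=0}^{m-1}I(A)\circ T^j$ is then $T$-invariant, and by ergodicity it equals $mP(A)$ a.s. For fixed $j$ we have $\|S_n\circ T^j-S_n\|\leq2j\|X_0\|$ and $\|S_n\|=O(\sqrt{n})$, whence $E|S_n^2\circ T^j-S_n^2|=O(\sqrt{n})$. By stationarity,
\[
E(I(A)S_n^2)=\frac{1}{m}\sum_{j=0}^{m-1}E\big((I(A)\circ T^j)(S_n^2\circ T^j)\big)=P(A)E(S_n^2)+O(\sqrt{n}).
\]
Fatou's lemma and (\ref{Pyth}) now give
\[
E(I(A)V_m)\leq\liminf_n\frac{1}{n}E(I(A)S_n^2)=P(A)\sigma^2,
\]
which forces $P(A)=0$.

It follows that $E|V_m-\sigma^2|=\sigma^2-s_m^2\to0$. Along a subsequence, $V_m\to\sigma^2$ a.s.\ and boundedly. Letting $m\to\infty$ along this subsequence in the modified form of (\ref{key}), we recover (\ref{key2}). The rest of the proof of Theorem \ref{Th main} used only (\ref{var}) and (\ref{key2}). $\square$

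\end{document}
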